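\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Ban}{\mathbb B}
\newcommand{\EXP}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\negl}{\mathrm{negl.}}
\renewcommand{\Re}{\operatorname{Re}}
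\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Remainders in large deviation expansions]{Higher order asymptotics for large deviations: optimal smoothness and the size of the remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernando and Hebbar obtained large deviation expansions of order $r$ for sums of weakly dependent random variables, tested against functions with $q>\frac{r+1}{2r_1}+1$ derivatives. Here $r_1$ is the exponent in a high frequency bound on the associated operators. We show that under the same hypotheses any real $q>\frac{r}{2r_1}$ suffices, and that this threshold is exact. For Markov additive processes and Gibbs measures we then remove the high frequency bound. We estimate the remainder from above and from below, for every large $N$, by one explicit function of the spectral radii, and we compute its leading term. For a typical chain on $d$ states the expansion holds if and only if $r<q(d^2-d-1)$.
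\end{abstract}

\maketitle

\section{Introduction}

Let $S_N=X_1+\dots+X_N$. If the $X_n$ are independent, identically distributed (iid) and centred, with exponential moments, then $\Prob(S_N\ge aN)$ decays exponentially at a rate $I(a)$ given by Cram\'er's theorem. Bahadur and Ranga Rao \cite{BR} expanded $e^{I(a)N}\Prob(S_N\ge aN)$ to all orders when $\limsup_{|s|\to\infty}|\EXP e^{isX_1}|<1$. Without that condition the expansion may stop after a few terms. Further terms then appear only if the indicator of the half-line is replaced by a smoother function. We use the terminology of Fernando and Hebbar \cite{FH}.

\begin{defin}\label{def}
Let $r\ge0$. The \emph{weak expansion of order $r$} holds at the level $a$, on a normed space of functions, if there are coefficients $D_k(f)$ such that, uniformly in $f$,
\[
e^{I(a)N}\,\EXP f(S_N-aN)=\sum_{0\le k\le r/2}\frac{D_k(f)}{N^{k+1/2}}+\|f\|\cdot o\big(N^{-(r+1)/2}\big).
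\]
The \emph{strong expansion} is the corresponding statement for $f=1_{[0,\infty)}$.
\end{defin}

In \cite{FH} both expansions are derived from spectral conditions $[B]$ and $[C]$, which we recall in Section~\ref{results}. One of them controls the operators at frequencies up to $N^{r_1}$. Theorem 2.1 of \cite{FH} gives the weak expansion for functions with
\begin{equation}\label{old}
q>\frac{r+1}{2r_1}+1
\end{equation}
derivatives, and Theorem 2.2 there gives the strong one for $r<2r_1$. (Some examples in \cite{FH} are stated without the last term of \eqref{old}.) Continuous time is treated in \cite{FH2}.

Weak expansions near the mean were obtained by Breuillard \cite{Br} for Diophantine iid variables, and by Fernando and Liverani \cite{FL} and Fernando and P\`ene \cite{FP} for dependent ones. These works also give sufficient conditions on the smoothness. Sharp results are available for distribution functions in the central limit theorem. For iid sums, Bobkov \cite{Bo} showed that a polynomial error in the Edgeworth approximation is equivalent, up to logarithms, to a polynomial bound on $(1-|\EXP e^{isX_1}|)^{-1}$. Dolgopyat and Fernando \cite{DF} described the error for typical finitely supported laws as a sum over resonant frequencies, and suggested that a similar description should exist more generally. Dolgopyat and Hafouta \cite{DH}, building on \cite{DS}, found the best order for H\"older functionals of uniformly elliptic Markov chains. To our knowledge the exact smoothness needed in Definition~\ref{def} has not been determined, even for iid sums.

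We prove three results. First, under $[B]$ and $[C]$ alone, \eqref{old} can be replaced by $q>r/(2r_1)$, and by nothing weaker (Theorem~\ref{thmA}). For a typical law with three atoms this lowers the requirement from $q>r+2$ to $q>r$. The parameter $q$ may be any positive real number, and the strong expansion becomes the case $q=1$.

Second, we find the size of the remainder with no Diophantine assumption. Let $\rho(s)$ be the spectral radius of the normalized operator at frequency $s$, and put
\begin{equation}\label{W}
W_q(t)=\sup_{|s|\ge1}|s|^{-q}\rho(s)^t .
\end{equation}
Suppose the operators come from a Markov additive process, as they do in all the examples of \cite{FH}. Then the worst remainder, over test functions and boundary data, lies between constant multiples of $N^{-1/2}W_q(N)$ and $N^{-1/2}W_q(\frac q{q+6}N)$, apart from the usual truncation error (Theorem~\ref{thmB}). This holds for every large $N$, with no logarithmic loss.

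Third, for $q>1$ we express the remainder, to leading order, as a sum over the local maxima of $\rho$ (Theorem~\ref{thmC}).

The proofs, in Section~\ref{proofs}, use several known devices. We enclose the test function between two functions of exponential type, as is done in one-sided approximation \cite{SP,Va}. We study high frequencies through approximate eigenfunctions of modulus close to one, following Dolgopyat \cite{Do}. We count resonances by taking differences of level sets, in the manner of Hal\'asz \cite{Ha}. The main new step shows that, at any frequency of polynomial size, a high power of the operator is either negligible or essentially of rank one, and that its leading eigenvalue has a Gaussian profile around each resonance. Section~\ref{examples} contains examples, and the appendix contains the one-sided approximation.

We always take $N$ large. The positive constants $c$, $C$ and $\kappa<1$ may change from line to line. They may depend on the process, the level, $q$ and $r$, but not on $N$ or the test function. We write $\wh g(s)=\int e^{-isx}g(x)\,dx$.

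\section{Main results}\label{results}

We assume that there are a complex Banach space $\Ban$, elements $v\in\Ban$ and $\ell\in\Ban'$, a number $\delta>0$ and bounded operators $\cL_z$ on $\Ban$ with
\[
\EXP e^{zS_N}=\ell(\cL_z^Nv),\qquad |\Re z|<\delta .
\]
The following conditions are those of \cite{FH}. In them $\theta$ ranges over $(-\delta,\delta)$.

\medskip\noindent\textbf{Condition $[B]$.}
\begin{itemize}
\item[(B1)] The map $z\mapsto\cL_z$ is norm continuous for $|\Re z|<\delta$ and holomorphic for $|z|<\delta$.
\item[(B2)] $\cL_\theta$ has a simple isolated eigenvalue $\lambda(\theta)>0$, with eigenprojection $\Pi_\theta$, and its other spectral values have smaller modulus. Also $\lambda(0)=1$.
\item[(B3)] For real $s\ne0$ the spectral radius of $\cL_{\theta+is}$ is less than $\lambda(\theta)$.
\item[(B4)] There are $r_1,r_2,K,N_0>0$ with $\|\cL_{\theta+is}^N\|\le\lambda(\theta)^NN^{-r_2}$ whenever $N>N_0$ and $K\le|s|\le N^{r_1}$.
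\end{itemize}

\noindent\textbf{Condition $[C]$.} $(\log\lambda)''(\theta)>0$ and $\ell(\Pi_\theta v)>0$.
\medskip

From now on we fix $\theta\in(0,\delta)$ and put
\[
a=(\log\lambda)'(\theta),\qquad I(a)=a\theta-\log\lambda(\theta),\qquad\sigma^2=(\log\lambda)''(\theta).
\]
For a centred sequence, $a$ runs through $(0,(\log\lambda)'(\delta-))$. This interval contains the range $(0,\log\lambda(\delta)/\delta)$ of \cite{FH}. Let
\[
\cQ_s=\lambda(\theta)^{-1}e^{-ias}\cL_{\theta+is},
\]
and let $\rho(s)$ be its spectral radius. With $f_\theta(x)=e^{-\theta x}f(x)$, the formula
\[
\mu_N(f_\theta)=e^{I(a)N}\,\EXP f(S_N-aN)
\]
defines a finite positive measure $\mu_N$, and $\phi_N(s):=\int e^{isx}d\mu_N=\ell(\cQ_s^Nv)$.

We measure smoothness by an averaged modulus, as in \cite{SP}. Let $q>0$ and $r\ge0$ be real, let $p=\lfloor q\rfloor+1$, and let $\Delta_tg=g(\cdot+t)-g$. For a Borel function $g$ put
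\begin{gather*}
\Omega(g,h)=h\sum_{j\in\Z}\sup\big\{|\Delta_t^pg(x)|:\ jh\le x\le(j+1)h,\ |t|\le h\big\},\\
[g]_q=\sup_{h>0}\frac{\Omega(g,h)}{h^q+h^p},\qquad \|g\|_{q,r}=[g]_q+\int(1+|x|)^{r+1}|g(x)|\,dx .
\end{gather*}
For integer $q$, $[g]_q$ is at most a constant times the total variation of $g^{(q-1)}$; see the appendix. So for integer $q$ and $r$ our norm is dominated by the norm
\[
C^q_{r+1}(g)=\max_{j\le q}\|g^{(j)}\|_{L^1}+\max_{j\le r+1}\|x^jg\|_{L^1}
\]
used in \cite{FH}. Let $P_k$ be the polynomials \eqref{Pk}, which are those of \cite{FH} divided by $2\pi$. The remainder and its worst value are
\[
R_N(g)=\mu_N(g)-\sum_{0\le k\le r/2}N^{-k-1/2}\int P_kg,\qquad \cE_N=\sup_{\|g\|_{q,r}\le1}|R_N(g)| .
\]
Tails correspond to $g^y(x)=e^{-\theta(x-y)}1_{[y,\infty)}(x)$, since $\mu_N(g^y)=e^{I(a)N+\theta y}\Prob(S_N\ge aN+y)$. We put
\[
\cS_N=\sup_{y\in\R}(1+|y|)^{-r-1}|R_N(g^y)| .
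\]
As $g^y$ has total variation $2$, we have $\cS_N\le C\cE_N$ when $q=1$.

\begin{thm}\label{thmA}
Let $q>0$ and $r\ge0$.
\begin{itemize}
\item[(a)] If $[B]$ and $[C]$ hold, then $\cE_N\le CN^{-1/2-qr_1}+o(N^{-(r+1)/2})$. In particular, if $q>\frac r{2r_1}$, then
\begin{equation}\label{weak}
e^{I(a)N}\,\EXP f(S_N-aN)=\sum_{0\le k\le r/2}\frac{\int P_kf_\theta}{N^{k+1/2}}+\|f_\theta\|_{q,r}\cdot o\big(N^{-(r+1)/2}\big).
\end{equation}
\item[(b)] For every $r_1>0$ there is a sequence that satisfies $[B]$ and $[C]$ with this $r_1$ and has $\cE_N\ge cN^{-1/2-qr_1}$. For it, \eqref{weak} fails whenever $q\le\frac r{2r_1}$.
\end{itemize}
\end{thm}

\begin{rem}
The case $q=1$ contains Theorem 2.2 of \cite{FH}. The case $q=2$ shows that the mean excess $\EXP(S_N-aN)_+$ can be expanded to every order $r<4r_1$, twice the range obtained for the tail.
\end{rem}

To describe the remainder of a given process, we need to know that its operators are of Markov type. The next condition says nothing about decay at high frequencies.

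\medskip\noindent\textbf{Condition $[D]$.} After conjugation by an isomorphism, $\Ban$ is a space of measurable functions on a space $\cX$, it contains the constants, and the following hold.
\begin{itemize}
\item[(D1)] $\cQ_su(x)=\EXP_x[e^{isY_1}u(x_1)]$ for a Markov additive process $(x_n,Y_n)$ on $\cX\times\R$ with $Y_0=0$. This means that, given the past, the law of $(x_{n+1},Y_{n+1}-Y_n)$ depends only on $x_n$. The chain $(x_n)$ has an invariant probability $\nu\in\Ban'$, the functional $\ell$ is a positive measure, and $v\ge0$.
\item[(D2)] For each Lipschitz map $\Phi:\C^2\to\C$ and all $u,w\in\Ban$ we have $\Phi(u,w)\in\Ban$ and $\|\Phi(u,w)\|\le C_\Phi(1+\|u\|+\|w\|)$.
\item[(D3)] There is $A\ge0$ with $\|\cQ_s^nu\|\le C(1+|s|)^A(\kappa^n\|u\|+\|u\|_1)$ for all $s\in\R$, $n\ge0$ and $u\in\Ban$. Here $\|\cdot\|_1$ is the norm of $L^1(\nu)$.
\end{itemize}

A coboundary can smooth $S_N$ without changing $\rho$, so a general lower bound must allow the boundary data $(\ell,v)$ to vary. Compare the stable expansions of \cite{DH}. Put $D=A(r+1)/(2q)$. We call a pair $(\ell',v')$ \emph{admissible} at time $N$ if $\ell'\in\Ban'$ is a positive measure and
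\[
\|\ell'\|\le1,\qquad v'\ge0,\qquad\nu(v')\le1,\qquad\|v'\|\le N^D .
\]
Such a pair defines the positive measure $\mu_N(g)=\int\EXP_x[g(Y_N)v'(x_N)]\,\ell'(dx)$, with Fourier transform $\phi_N(s)=\ell'(\cQ_s^Nv')$. It also defines polynomials $P_k$ and a remainder $R_N$. Let $\cE_N^*$ and $\cS_N^*$ be the suprema of $\cE_N$ and $\cS_N$ over admissible pairs. The original pair is admissible after scaling, so $\cE_N\le C\cE_N^*$ and $\cS_N\le C\cS_N^*$.

\begin{thm}\label{thmB}
Assume \textup{(B1)--(B3)}, $[C]$ and $[D]$. Let $q>0$ and $r\ge0$, and let $W_q$ be as in \eqref{W}.
\begin{itemize}
\item[(a)] We have
\[
c\,W_q(N)-o(N^{-r/2})\le\sqrt N\,\cE_N^*\le C\,W_q\Big(\frac{qN}{q+6}\Big)+o(N^{-r/2}).
\]
\item[(b)] If $\ell\ll\nu$ and $\ell(\{x_*\})v(x_*)>0$ for some $x_*\in\cX$, then the original process satisfies
\[
\sqrt N\,\cE_N\ge c\,W_q(CN)-o(N^{-r/2}).
\]
\end{itemize}
For $q=1$ the same bounds hold for $\cS_N^*$ and $\cS_N$.
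\end{thm}

\begin{cor}\label{cor}
Under the hypotheses of Theorem~\ref{thmB}, and for $r>0$, we have $\cE_N^*=o(N^{-(r+1)/2})$ if and only if
\begin{equation}\label{crit}
|s|^{2q/r}(1-\rho(s))\to\infty\qquad\text{as }|s|\to\infty .
\end{equation}
In the situation of part \textup{(b)}, \eqref{crit} is also equivalent to \eqref{weak}.
\end{cor}

Thus only the ratio $r/q$ matters: smoothness $q$ multiplies the attainable order by exactly $q$.

For the last theorem, call $s$ a \emph{peak} if $\rho(s)\ge\rho(s+t)$ for all $|t|\le1$. By (B3), nonzero peaks have $|s|>1$. Fix a maximal set $\cM$ of nonzero peaks whose mutual distances exceed $1$. It does not depend on $N$.

\begin{thm}\label{thmC}
Assume \textup{(B1)--(B3)}, $[C]$ and $[D]$, and let $q>1$ and $r\ge0$. Uniformly over $g$ with $\|g\|_{q,r}+[xg]_q\le1$,
\[
\sqrt{2\pi\sigma^2N}\,R_N(g)=\sum_{s\in\cM}\phi_N(s)\wh g(s)+O\Big(N^{-1/50}\sum_{s\in\cM}|s|^{-q}\rho(s)^N\Big)+o(N^{-r/2}).
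\]
\end{thm}

\begin{rem}
Condition $[D]$ cannot be dropped from Theorem~\ref{thmB}: in the example that proves Theorem~\ref{thmA}(b), $W_q$ decays exponentially. Section~\ref{cob} shows that part (b) is false without a hypothesis on the boundary data. We have not optimized the constants $\frac q{q+6}$ and $\frac1{50}$. Our lower bounds for tails concern the supremum over $y$, and we claim none at the single threshold $y=0$.
\end{rem}

\section{Proofs of the main results}\label{proofs}

Put $L=\log N$. A quantity is \emph{negligible}, written $\negl$, if it is $O(N^{-B})$ for every $B$. Frequencies, functions and boundary data may depend on $N$. All estimates are uniform once the constants implicit in their hypotheses are fixed.

\subsection{Proof of Theorem \ref{thmA}}

By (B1), (B2), $[C]$ and analytic perturbation theory \cite[Chapter VII]{Ka}, there is $\delta_1\in(0,\frac12)$ such that, for complex $|s|\le\delta_1$,
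\begin{equation}\label{pert}
\cQ_s^n=\zeta(s)^n\pi_s+O(\kappa^n),\qquad\zeta(s)=e^{s^2\psi(s)},\qquad\psi(0)=-\tfrac{\sigma^2}2,\qquad\Re\psi\le-\tfrac{\sigma^2}4 .
\end{equation}
Here $\psi$ and the rank one projection $\pi_s$ are holomorphic near this disc. By (B1) and (B3), $\|\cQ_s^n\|$ decays exponentially, uniformly on compact subsets of $\R\setminus\{0\}$. Put $Z(s)=\ell(\pi_sv)$ and
\begin{equation}\label{Pk}
F(\ve,t,x)=e^{-i\ve tx+t^2\psi(\ve t)}Z(\ve t),\qquad P_k(x)=\frac1{2\pi(2k)!}\int_\R\partial_\ve^{2k}F(0,t,x)\,dt .
\end{equation}
Then $P_k$ is a polynomial of degree at most $2k$, and $P_0=Z(0)/\sqrt{2\pi\sigma^2}$.

The first lemma is the usual low frequency expansion. We record its dependence on the boundary data.

\begin{lem}\label{low}
Let $\|\ell\|\|v\|\le N^{O(1)}$. Put $J=\lfloor r/2\rfloor+1$, $r'=\min(2J,r+1)>r$, and $\Gamma=1+\max_{j\le2J}\sup_{[-L^{-2},L^{-2}]}|Z^{(j)}|$. Then
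\[
\Big|\frac1{2\pi}\int_{-\delta_1}^{\delta_1}\wh g\,\phi_N-\sum_{k<J}N^{-k-1/2}\int P_kg\Big|\le C\,\Gamma N^{-(r'+1)/2}\|g\|_{q,r}.
\]
\end{lem}

\begin{proof}
The first term equals $\int gp_N$, where $p_N(x)=\frac1{2\pi}\int_{-\delta_1}^{\delta_1}e^{-isx}\phi_N(s)\,ds$. Let $\ve=N^{-1/2}$. By \eqref{pert},
\[
p_N(x)=\frac\ve{2\pi}\int_{|\ve t|\le L^{-2}}F(\ve,t,x)\,dt+\negl
\]
For these $t$, for $j\le2J$, and with the first argument of $F$ in $[0,\ve]$,
\[
|\partial_\ve^jF|\le C\Gamma(1+|x|)^j(1+|t|)^{3j}e^{-\sigma^2t^2/4}.
\]
Expand $F$ in $\ve$ to order $2J-1$. The odd terms integrate to zero, because $F(-\ve,-t,x)=F(\ve,t,x)$. The integrals of the even terms extend to $\R$ at negligible relative cost. With $y=(1+|x|)^2/N$ we get
\[
\Big|p_N(x)-\sum_{k<J}N^{-k-1/2}P_k(x)\Big|\le C\Gamma N^{-1/2}y^J .
\]
If $y\le1$, then $y^J\le y^{r'/2}$. If $y>1$, then $p_N(x)$ and each term of the sum are separately at most $C\Gamma N^{-1/2}y^{J-1}$, and $y^{J-1}\le y^{r'/2}$. Integration against $|g|$ finishes the proof.
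\end{proof}

The second lemma is proved in the appendix. It involves no frequency above $T$, and this is the source of the gain over \eqref{old}.

\begin{lem}\label{smooth}
Let $g\in L^1(\R)$ with $[g]_q<\infty$. Then $|\wh g(s)|\le C[g]_q|s|^{-q}$ for $|s|\ge\delta_1$, and $g$ is continuous if $q>1$. If $\mu$ is a finite positive measure, $\phi(s)=\int e^{isx}d\mu$ and $T\ge1$, then
\[
\Big|\mu(g)-\frac1{2\pi}\int_{-\delta_1}^{\delta_1}\wh g\,\phi\Big|\le C[g]_q\Big(T^{-q}\int_{-\delta_1}^{\delta_1}|\phi|+\int_{\delta_1\le|s|\le T}\frac{|\phi(s)|}{|s|^q}\,ds\Big).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thmA}\textup{(a)}]
Fix an integer $M$ with $Mr_2\ge r_1+(r+2)/2$. Put $n=\lfloor N/M\rfloor$ and $T=n^{r_1}$. Since $N$ is a sum of $M$ integers that are at least $n$, (B4) gives $\|\cQ_s^N\|\le n^{-Mr_2}$ for $K\le|s|\le T$. The range $\delta_1\le|s|\le K$ contributes an exponentially small amount. So the last integral in Lemma~\ref{smooth} is $O(N^{-(r+2)/2})$ for $\mu=\mu_N$. By \eqref{pert}, $\int_{-\delta_1}^{\delta_1}|\phi_N|\le CN^{-1/2}$. Now apply Lemma~\ref{low}, in which $\Gamma$ is bounded.
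\end{proof}

All our lower bounds use the same test functions. Fix a Schwartz function $g_0$ such that $\wh g_0$ is supported in $[-\frac12,\frac12]$ and $\wh g_0(0)=1$. Put $g_s(x)=e^{isx}g_0(x)$. For $|s|\ge1$,
\begin{equation}\label{gs}
R_N(g_s)=\mu_N(g_s),\qquad|R_N(g_s)|\le C|s|^q\cE_N,\qquad|R_N(g_s)|\le C|s|\,\cS_N .
\end{equation}
The identity holds because all moments of $g_s$ vanish. The first inequality follows from $\|g_s\|_{q,r}\le C|s|^q$, which is checked in the appendix. The second follows from $g_s=\int(g_s'+\theta g_s)(y)\,g^y\,dy$.

For integer $q$ and $r$ we also have $C^q_{r+1}(g_s)\le C|s|^q$, and $g_s$ is a limit of $C_c^\infty$ functions in the Schwartz topology. Our lower bounds therefore apply to the function spaces of \cite{FH} too.

\begin{proof}[Proof of Theorem \ref{thmA}\textup{(b)}]
Let $S_n$ take values in $n^{-r_1}\Z$, with $\Prob(S_n=x)$ proportional to $e^{-x^2/2n}$. By Poisson summation,
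\[
\EXP e^{zS_n}=\frac{\Theta_n(z)}{\Theta_n(0)},\qquad\Theta_n(z)=\sum_{k\in\Z}e^{n(z+2\pi ikn^{r_1})^2/2}.
\]
If $|\Re z|\le1$ and $|\Im z|\le n^{r_1}$, a term with $k\ne0$ has modulus at most $e^{n/2-25k^2n/2}$. For such $z$ the entire function $G_n(z)=\EXP e^{zS_n}-e^{nz^2/2}$ is therefore $O(e^{-12n})$.

Let $\Ban$ be the space of absolutely summable sequences with basis $e_*$ and $e_{n,j}$, where $n\ge1$ and $0\le j\le n$. Define
\begin{gather*}
\cL_ze_*=e^{z^2/2}e_*,\qquad\cL_ze_{n,0}=\tfrac12\,4^nG_n(z)\,e_{n,1},\\
\cL_ze_{n,j}=\tfrac12e_{n,j+1}\quad(0<j<n),\qquad\cL_ze_{n,n}=0 .
\end{gather*}
Let $v=e_*+\sum_n2^{-n}e_{n,0}$. Let $\ell$ equal $1$ on $e_*$ and on each $e_{n,n}$, and $0$ on the other basis vectors. Then $\ell(\cL_z^Nv)=e^{Nz^2/2}+G_N(z)=\EXP e^{zS_N}$.

The weights $4^nG_n(z)$ are locally uniformly bounded for $|\Re z|<1$, so $\cL_z$ is holomorphic there. The power $\cL_z^N$ kills every $e_{n,j}$ with $n<N$. Hence its norm on the closed span of all the $e_{n,j}$ is at most $C2^{-N}$ whenever $|\Im z|\le N^{r_1}$. This gives $[B]$ and $[C]$ with $\delta=K=1$ and $\lambda(\theta)=e^{\theta^2/2}$. It also gives $\rho(s)\le\max(e^{-s^2/2},\frac12)$.

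For $s=2\pi N^{r_1}$, the function $e^{isx}$ is constant on the support of $\mu_N$. So $|\mu_N(g_s)|=|\mu_N(g_0)|\sim P_0N^{-1/2}$, by part (a) with $r=0$. Now use \eqref{gs}.
\end{proof}

\subsection{The operators at high frequencies}\label{high}

We now assume (B1)--(B3), $[C]$ and $[D]$. All frequencies in this subsection satisfy $|s|\le N^{O(1)}$. We write $\EXP_\nu$ for expectation when $x_0$ has law $\nu$, and $\langle u,w\rangle=\nu(u\bar w)$.

By (D2) and scaling, $\bar u$ and $|u|$ have norm at most $C\|u\|$, and so $\|u\|_1\le C\|u\|$. By (D1), $|\cQ_s^nu|\le\cQ_0^n|u|$, and $\cQ_s$ is a contraction of $L^1(\nu)$. By (B2), $\|\cQ_0^nu-\nu(u)\|\le C\kappa^n\|u\|$. Put $\gamma=-\log\rho$. This function is even, it is nonnegative by (D3), and it is lower semicontinuous. By \eqref{pert} and (B3),
\begin{equation}\label{quad}
\gamma(t)\ge ct^2\qquad(|t|\le2).
\end{equation}
Set
\[
m=\lceil L^3\rceil,\qquad\eta=e^{-L^2},\qquad\|u\|_*=\|u\|_1+\eta\|u\| .
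\]
For each $N$ the norm $\|\cdot\|_*$ is equivalent to $\|\cdot\|$. Both $\eta$ and $\kappa^m/\eta$ are negligible, and $\|v'\|_*\le2$ for admissible pairs.

Call $b\in\Ban$ \emph{tame} if $|b|\le1$ and $\|b\|\le N^{O(1)}$. Let $\tau(z)=z/\max(1,|z|)$. By (D2), applied to $\tau(z_1)\tau(z_2)$, a product of two tame functions is tame. If $n\ge m$ and $\|u\|_*\le1$, then (D3) and the bound on $\cQ_0^n|u|$ give
\begin{equation}\label{basic}
\|\cQ_s^nu\|\le C(1+|s|)^A,\qquad|\cQ_s^nu|\le\|u\|_1+e,\quad\text{where }e\ge0\text{ and }\|e\|=\negl
\end{equation}
It follows that $\|\cQ_s^n\|_*\le2$, and that $|\ell'(\cQ_s^nu)|\le C$ for admissible $\ell'$. It also follows that $\tau(\cQ_s^nu)$ is tame and differs negligibly from $\cQ_s^nu$ in $L^1(\nu)$.

We need some moments. By \eqref{pert}, $\phi_n$ extends holomorphically to $|z|\le\delta_1$, with $|\phi_n(z)|\le C\|\ell'\|\|v'\|e^{Cn|z|^2}$. For a positive measure such an extension is the Laplace transform. Hence $\mu_n$ has exponential moments, and $\int e^{|x|/\sqrt n}d\mu_n\le C\|\ell'\|\|v'\|$ for large $n$. For the pair $(\nu,1)$, the measure $\mu_n$ is the law of $Y_n$. Differentiating \eqref{pert} at $0$ shows that $\EXP_\nu Y_n=n\EXP_\nu Y_1$ is bounded, and we obtain
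\begin{equation}\label{mom}
\EXP_\nu Y_n=0,\qquad\EXP_\nu Y_n^2=n\sigma^2+O(1),\qquad\EXP_\nu|Y_n|^j\le C_jn^{j/2}.
\end{equation}
For an admissible pair and $n\ge m$, we have $\mu_n(\R)\le C$ by \eqref{basic}. Since $y\le DL+N^{-D}e^y$,
\begin{equation}\label{mom1}
\int|x|\,d\mu_n\le CL\sqrt n .
\end{equation}

We shall use two inequalities for complex numbers with $|z|,|z'|\le1$:
\begin{equation}\label{disc}
|1-z|^2\le2(1-\Re z),\qquad1-\Re(zz')\le2(1-\Re z)+2(1-\Re z').
\end{equation}
The second follows from the first and the identity $1-zz'=(1-z)+(1-z')-(1-z)(1-z')$.

A tame function $b$ is a \emph{phase} for $s$ if, for some $\omega$ with $|\omega|=1$,
\[
\EXP_\nu\big|1-\bar\omega\,\ol{b(x_0)}\,e^{isY_1}b(x_1)\big|=O(N^{-1/3}).
\]
In that case $\nu(1-|b|)=O(N^{-1/3})$. If $b$ and $b'$ are phases for $s$ and $s'$, then $bb'$ is a phase for $s+s'$. Also, $b$ is a phase for $s+t$ whenever $|t|\le N^{-1/3}$.

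\begin{lem}\label{rank}
If $b,b',w$ are tame and $n\ge m$, then
\[
\|\cQ_s^nw-\langle w,b\rangle b'\|_1\le\EXP_\nu\big|1-\ol{b'(x_0)}\,e^{isY_n}b(x_n)\big|+\negl
\]
\end{lem}

\begin{proof}
We have
\[
\cQ_s^nw(x)-b'(x)\,\cQ_0^n(\bar bw)(x)=\EXP_x\big[\big(e^{isY_n}-b'(x_0)\ol{b(x_n)}\big)w(x_n)\big].
\]
Since $\bar bw$ is tame, $\cQ_0^n(\bar bw)-\langle w,b\rangle$ has negligible norm.
\end{proof}

The next two lemmas give the dichotomy described in the introduction.

\begin{lem}\label{dich}
If $\|\cQ_s^N\|_*>\eta^2$, and in particular if $N\gamma(s)\le L^2$, then $s$ has a phase $b$ with $\|b\|\le C(1+|s|)^A$.
\end{lem}

\begin{proof}
Put $M=2m+1$ and write $N=kM+j$ with $m\le j<m+M$. Then $\eta^2<2\|\cQ_s^M\|_*^k$, so $\|\cQ_s^M\|_*\ge1-CL^5/N$. Let $\ve=L^6/N$. By \eqref{basic} there is $u$ with $\|u\|_*\le1$ and $\|\cQ_s^Mu\|_1\ge1-\ve$. Then $\|\cQ_s^ju\|_1\ge1-\ve$ for all $j\le M$.

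For $m\le j\le M$ put $b_j=\tau(\cQ_s^ju)$. These functions are tame, with $\|b_j\|\le C(1+|s|)^A$ and $\nu(|b_j|^2)\ge1-3\ve$. For $j+n\le M$, the norm $\|\cQ_s^nb_j-b_{j+n}\|_1$ is negligible. Hence $\Re\langle\cQ_s^nb_j,b_{j+n}\rangle\ge1-4\ve$, and \eqref{disc} gives
\begin{equation}\label{bj}
\EXP_\nu\big|1-\ol{b_{j+n}(x_0)}\,e^{isY_n}b_j(x_n)\big|\le\sqrt{8\ve}.
\end{equation}
Take $j=n=m$, and apply Lemma~\ref{rank} with $w=b_{m+1}$. We obtain $\|b_{2m+1}-\omega'b_{2m}\|_1\le C\sqrt\ve$, where $\omega'=\langle b_{m+1},b_m\rangle$. This forces $1-C\sqrt\ve\le|\omega'|\le1$, so the same bound holds with $\omega=\omega'/|\omega'|$. Now \eqref{bj} with $j=2m$ and $n=1$ shows that $b_{2m}$ is a phase.
\end{proof}

\begin{lem}\label{spec}
Suppose $s$ has a phase $b$. Then $\cQ_s$ has a simple isolated eigenvalue $\zeta(s)$, the rest of its spectrum has smaller modulus, and $\rho(s)^m=|\zeta(s)|^m\ge\frac12$. The eigenprojection $\pi_s$ satisfies $\|\pi_s\|_*\le C$ and
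\begin{equation}\label{proj}
\|\pi_su-\langle u,b\rangle b\|_1=O(N^{-1/4})\qquad\text{for tame }u .
\end{equation}
For $n\ge\sqrt N$, the norm $\|\cQ_s^n-\zeta(s)^n\pi_s\|$ is negligible. In particular,
\begin{equation}\label{eig}
\EXP_\nu\big[\ol{b(x_0)}\,e^{isY_n}b(x_n)\big]=\zeta(s)^n+O(N^{-1/4})\qquad(n\ge\sqrt N).
\end{equation}
\end{lem}

\begin{proof}
Multiply $m$ consecutive copies of the variable in the definition of a phase. The product is $\bar\omega^m\ol{b(x_0)}e^{isY_m}b(x_m)\prod_{0<j<m}|b(x_j)|^2$. Therefore
\[
\EXP_\nu\big|1-\bar\omega^m\ol{b(x_0)}e^{isY_m}b(x_m)\big|=O(mN^{-1/3})=O(N^{-1/4}).
\]
By Lemma~\ref{rank},
\begin{equation}\label{step}
\|\cQ_s^mw-\omega^m\langle w,b\rangle b\|_1=O(N^{-1/4})\qquad\text{for tame }w .
\end{equation}
Put $\varphi(u)=\omega^m\langle\cQ_s^mu,b\rangle$, so that $|\varphi(u)|\le\|u\|_1$. For $\|u\|_*\le1$, apply \eqref{step} to $w=\tau(\cQ_s^mu)$. Together with \eqref{basic}, this yields
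\[
\|\cQ_s^{2m}-\varphi(\cdot)b\|_*=O(N^{-1/4}).
\]
For tame $u$, \eqref{step} also gives $\varphi(u)=\omega^{2m}\langle u,b\rangle+O(N^{-1/4})$. In particular, $\beta:=\varphi(b)=\omega^{2m}+O(N^{-1/4})$. Thus $\varphi(\cdot)b=\beta\pi'$, where $\pi'$ is a rank one projection with $\|\pi'\|_*\le2$ that satisfies \eqref{proj}.

The resolvent of $\beta\pi'$ is $\pi'/(z-\beta)+(1-\pi')/z$. It is uniformly bounded in $\|\cdot\|_*$ outside the discs $|z|<\frac14$ and $|z-\beta|<\frac14$. By the Neumann series, the resolvent of $\cQ_s^{2m}$ exists there and differs from it by $O(N^{-1/4})$. Integrate over the two circles. The spectral projection $\pi_s$ of $\cQ_s^{2m}$ for the second disc satisfies $\|\pi_s-\pi'\|_*=O(N^{-1/4})$, so it has rank one. Moreover $\|\cQ_s^{2mk}(1-\pi_s)\|_*\le C4^{-k}$.

As $\cQ_s$ commutes with $\pi_s$, we have $\cQ_s\pi_s=\zeta(s)\pi_s$, with $|\zeta(s)^{2m}-\beta|<\frac14$. Finally, write $n=2mk+j$ with $m\le j<3m$. Then $\|\cQ_s^n(1-\pi_s)\|\le C\eta^{-1}4^{-k}$, which is negligible for $n\ge\sqrt N$.
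\end{proof}

When $s$ has a phase, we put $Z(s)=\ell'(\pi_sv')$. For admissible pairs, \eqref{basic} shows that $Z(s)=\zeta(s)^{-m}\ell'(\cQ_s^m\pi_sv')$ is bounded. Thus
\begin{equation}\label{phiZ}
\phi_n(s)=\zeta(s)^nZ(s)+\negl\quad(n\ge\sqrt N),\qquad|Z(s)|\le C .
\end{equation}

\begin{lem}\label{tri}
\begin{itemize}
\item[(a)] For admissible pairs, $|\phi_N(s)|\le C\rho(s)^N+\negl$
\item[(b)] If $1\le k\le L^2$ and $\gamma(s),\gamma(s')\le k/N$, then $\gamma(s\pm s')\le5k/N$.
\item[(c)] If $|s|\ge\delta_1$ and $N\gamma(s)\le L^2$, then some $s_0\in\cM$ satisfies $|s-s_0|\le CL/\sqrt N$ and $\rho(s_0)\ge\rho(s)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $\|\cQ_s^N\|_*\le\eta^2$, then $|\phi_N(s)|\le2\eta$. Otherwise use Lemma~\ref{dich} and \eqref{phiZ}.

(b) Since $\gamma$ is even, it is enough to treat $s+s'$. Let $b$ and $b'$ be phases for $s$ and $s'$, and let $n=\lfloor N/(100k)\rfloor$. By \eqref{eig}, the two corresponding expectations have modulus at least $0.99-o(1)$. Rotate both random variables so that their means are positive, and apply the second inequality in \eqref{disc}. The mean of their product has modulus at least $0.96-o(1)$. Since $bb'$ is a phase for $s+s'$, \eqref{eig} gives $\rho(s+s')^n\ge0.96-o(1)$. Hence $\gamma(s+s')\le0.045/n\le5k/N$.

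(c) By (b) and \eqref{quad}, every $s'\in[s-2,s+2]$ with $\rho(s')\ge\rho(s)$ lies within $CL/\sqrt N$ of $s$. So a maximizer of $\rho$ on this interval is a nonzero peak. Some $s_0\in\cM$ lies within distance $1$ of it, and these two peaks have the same value of $\rho$. The first sentence now applies to $s_0$.
\end{proof}

The last lemma describes $\phi_N$ near a peak.

\begin{lem}\label{shape}
Let $s\in\cM$ and $N\gamma(s)\le L^2$. For admissible pairs,
\[
\int_{-1/2}^{1/2}\big|\phi_N(s+t)-\phi_N(s)e^{-N\sigma^2t^2/2}\big|\,dt\le CN^{-1/2-1/50}\rho(s)^N+\negl
\]
\end{lem}

\begin{proof}
If $L^2/\sqrt N<|t|\le\frac12$, then $N\gamma(s+t)>L^2$, by Lemma~\ref{tri}(b) and \eqref{quad}. The integrand is then negligible, by Lemma~\ref{tri}(a). So let $|t|\le L^2/\sqrt N$. A phase $b$ for $s$ is also a phase for $s+t$. Put
\[
n=\lfloor N^{4/5}\rfloor,\quad h=\frac nN,\quad\omega=\frac{\zeta(s)}{\rho(s)},\quad U=\bar\omega^n\ol{b(x_0)}e^{isY_n}b(x_n),\quad X=tY_n .
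\]
By \eqref{eig},
\[
\bar\omega^n\zeta(s+t)^n=\EXP_\nu[Ue^{iX}]+O(N^{-1/4}).
\]
The case $t=0$ gives $\EXP_\nu(1-\Re U)=O(L^2h)$. Then $\EXP_\nu(\Im U)^2=O(L^2h)$ by \eqref{disc}. By \eqref{mom}, each $L^j$ norm of $X$ is $O(L^2\sqrt h)$. Now
\[
Ue^{iX}=U+iX-\tfrac12X^2-X\Im U+O\big(|X|^3+(1-\Re U)|X|+|\Im U|X^2\big).
\]
We bound the middle error term by H\"older's inequality with exponents $8/7$ and $8$, and the last one by Cauchy--Schwarz. The total error has mean $O(L^6h^{11/8})=O(N^{-1/4})$. The number $\beta_0=-\EXP_\nu[Y_n\Im U]$ is real and independent of $t$, and $\beta_0t=O(L^3h)$. Using \eqref{mom} and $\rho(s)^n=1+O(L^2h)$, we find
\begin{equation}\label{ratio}
\Big(\frac{\zeta(s+t)}{\zeta(s)}\Big)^n=1+\beta_0t-\tfrac12n\sigma^2t^2+O(N^{-1/4})=1+O(L^4h).
\end{equation}

By (B1), the simple dominant eigenvalue $\zeta(s+t)$ is continuous in $t$. Take the continuous logarithm that vanishes at $t=0$, and multiply by $N/n$. With $\beta=\beta_0N/n$,
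\[
N\log\frac{\zeta(s+t)}{\zeta(s)}=\beta t-\tfrac12N\sigma^2t^2+O(N^{-1/20}).
\]
The real part of the left side is at most $0$, because $s$ is a peak. Taking $t=\pm N^{-21/40}$ gives $|\beta|\le CN^{1/2-1/40}$. Hence $\beta t=O(N^{-1/50})$ in our range, and
\[
\zeta(s+t)^N=\zeta(s)^Ne^{-N\sigma^2t^2/2}\big(1+O(N^{-1/50})\big).
\]
By \eqref{mom1}, $|\phi_n(s+t)-\phi_n(s)|\le CL^3\sqrt h$. With \eqref{phiZ} and \eqref{ratio}, this gives $Z(s+t)=Z(s)+O(L^3N^{-1/10})$. Insert the last two estimates in \eqref{phiZ} at time $N$, and integrate in $t$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmB} and \ref{thmC}}

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Upper bound.} Fix an admissible pair. We first estimate $\Gamma$ in Lemma~\ref{low}. For real $|s|\le L^{-2}$, \eqref{pert} and \eqref{basic} show that $Z(s)=\zeta(s)^{-m}\ell'(\pi_s\cQ_s^mv')$ is bounded. By Cauchy's estimates, $|Z^{(k)}|\le C_kN^D$ there for every $k$. On an interval of length at least $h$, and for $j<k$,
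\[
\sup|Z^{(j)}|\le C_k\big(h^{-j}\sup|Z|+h^{k-j}\sup|Z^{(k)}|\big).
\]
Taking $h=N^{-\ve}$ and $k$ large gives $\Gamma=O(N^{2J\ve})$ for every $\ve>0$. So the error in Lemma~\ref{low} is $o(N^{-(r+1)/2})\|g\|_{q,r}$, uniformly over admissible pairs.

Put $\alpha=q/(q+6)$ and $T=\min\{W_q(\alpha N)^{-1/q},N^{(r+1)/(2q)}\}$. Then $T\ge1$ and
\begin{equation}\label{Tq}
|s|^{-q}\rho(s)^{\alpha N}\le T^{-q}\le W_q(\alpha N)+N^{-(r+1)/2}\qquad(|s|\ge1).
\end{equation}
The range $\delta_1\le|s|\le1$ contributes negligibly to Lemma~\ref{smooth}. By Lemma~\ref{tri}(a) and \eqref{Tq}, the right side of that lemma is at most
\[
C[g]_q\Big(T^{-q}\int_{-T}^T\rho(s)^{(1-\alpha)N}ds+\negl\Big).
\]
It remains to show that this integral is $O(N^{-1/2})$.

For integers $1\le k\le L^2$ let $E_k=\{|s|\le T:N\gamma(s)\le k\}$. If $s,s'\in E_k$, then $N\gamma(s-s')\le5k$. By \eqref{quad} and \eqref{Tq}, either
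\[
|s-s'|\le C\sqrt{k/N}\qquad\text{or}\qquad|s-s'|\ge Te^{-5k/(q+6)} .
\]
Cover $[-T,T]$ by $O(e^{5k/(q+6)})$ intervals shorter than $Te^{-5k/(q+6)}$. Each meets $E_k$ in a set of diameter at most $C\sqrt{k/N}$. Since $1-\alpha=6/(q+6)$,
\[
\int_{-T}^T\rho^{(1-\alpha)N}\le C\sum_{k\ge1}e^{-6k/(q+6)}e^{5k/(q+6)}\sqrt{k/N}+\negl\le CN^{-1/2}.
\]
This proves the upper bound for $\cE_N^*$, and hence for $\cS_N^*$ when $q=1$.

\emph{Lower bound in \textup{(a)}.} Let $s\in\cM$ satisfy $|s|\le N^{O(1)}$ and $N\gamma(s)=O(L)$. By \eqref{gs} and Fourier inversion, $R_N(g_s)=\frac1{2\pi}\int\wh g_0(t)\phi_N(s+t)\,dt$. Lemma~\ref{shape} and \eqref{phiZ} then give
\begin{equation}\label{one}
\sqrt{2\pi\sigma^2N}\,R_N(g_s)=\zeta(s)^N\big(Z(s)+o(1)\big).
\end{equation}
By linearity, this also holds for bounded combinations of admissible pairs.

We may assume that $W_q(N)\ge2N^{-(r+1)/2}$. Choose $|s|\ge1$ with $|s|^{-q}\rho(s)^N\ge\frac12W_q(N)$. Then $|s|\le N^{(r+1)/(2q)}$ and $N\gamma(s)=O(L)$. By Lemma~\ref{tri}(c), we may take $s\in\cM$ at the cost of a constant factor. Let $b$ be the phase from Lemma~\ref{dich}, so that $\|b\|\le CN^D$. Split $b$ into the positive and negative parts of its real and imaginary parts. This writes $(\bar b\nu,b)$ as a bounded combination of admissible pairs. For this pair, $Z(s)=\langle\pi_sb,b\rangle=1+o(1)$ by \eqref{proj}. Now \eqref{one} and \eqref{gs} give $\sqrt N\cE_N^*\ge c|s|^{-q}\rho(s)^N\ge cW_q(N)$. They give the same bound for $\cS_N^*$ when $q=1$.

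\emph{Part \textup{(b)}.} We first claim that, for the original pair and any phase $b$ for $s$,
\begin{equation}\label{amp}
Z(s)=\ell(b)\langle v,b\rangle+o(1).
\end{equation}
For fixed $M$, the function $\tau(v/M)$ is tame, and $M\tau(v/M)\to v$ in $L^1(\nu)$ as $M\to\infty$. So \eqref{proj} and $\|\pi_s\|_*\le C$ give $\|\pi_sv-\langle v,b\rangle b\|_1\to0$. Also, \eqref{basic} applied to $\pi_sv=\zeta(s)^{-m}\cQ_s^m\pi_sv$ gives $|\pi_sv|\le C+e$, with $\ell(e)$ negligible. Since $\ell$ is finite and $\ell\ll\nu$, the claim follows.

Put $\alpha_*=\ell(\{x_*\})v(x_*)\nu(\{x_*\})>0$. Fix an integer $H\ge2\ell(1)\nu(v)/\alpha_*$, and let $C_1=5^H$. We may assume that $W_q(C_1N)\ge2N^{-(r+1)/2}$. Choose $|s|\ge1$ with $|s|^{-q}\rho(s)^{C_1N}\ge\frac12W_q(C_1N)$, and let $b$ be a phase for $s$. Put $\chi=b/|b|$, with $\chi=1$ where $b=0$, and put $c_j=\ell(\chi^j)\nu(v\bar\chi^j)$.

The Fej\'er kernel $\sum_{|j|<H}(1-|j|/H)z^j$ is nonnegative on the unit circle and equals $H$ at $z=1$. Evaluate it at $z=\chi(x)\ol{\chi(y)}$ and integrate against $\ell(dx)\,v(y)\nu(dy)$. Keeping only the point $(x_*,x_*)$, we get
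\[
\sum_{|j|<H}(1-|j|/H)\,c_j\ge H\alpha_* .
\]
Since $c_0\le H\alpha_*/2$ and $c_{-j}=\bar c_j$, some $1\le j<H$ has $|c_j|\ge\alpha_*/2$.

Repeated use of Lemma~\ref{tri}(b) gives $N\gamma(js)\le C_1\max(1,N\gamma(s))=O(L)$. Let $s_0\in\cM$ be the peak that Lemma~\ref{tri}(c) attaches to $js$. Then $b^j$ is a phase for $s_0$. By \eqref{amp} and $\nu(1-|b|)\to0$, we have $Z(s_0)=c_j+o(1)$. Also $|s_0|\le H|s|$ and $\rho(s_0)^N\ge e^{-C_1}\rho(s)^{C_1N}$. So \eqref{one} at $s_0$ and \eqref{gs} give $\sqrt N\cE_N\ge cW_q(C_1N)$, and likewise for $\cS_N$ when $q=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $W_q$ is nonincreasing, it suffices to show that \eqref{crit} is equivalent to $W_q(t)=o(t^{-r/2})$. In \eqref{crit} we may replace $1-\rho$ by $\gamma$.

Suppose \eqref{crit} holds, and let $M>0$. Outside a compact set,
\[
|s|^{-q}\rho(s)^t\le(\gamma(s)/M)^{r/2}e^{-t\gamma(s)}\le C(Mt)^{-r/2}.
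\]
On the compact set, with $|s|\ge1$, the decay is exponential by (B3). As $M$ is arbitrary, $W_q(t)=o(t^{-r/2})$. Conversely, suppose $\gamma(s_j)\le M|s_j|^{-2q/r}$ with $|s_j|\to\infty$. Then $W_q(t_j)\ge e^{-M}t_j^{-r/2}$ for $t_j=|s_j|^{2q/r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma~\ref{smooth}, applied to $g$ and to $xg$, the function $g$ is continuous and $|\wh g(s)|+|\wh g\,'(s)|\le C|s|^{-q}$ for $|s|\ge\delta_1$. So $\mu_N(g)=\frac1{2\pi}\int\wh g\phi_N$, and Lemma~\ref{low} gives
\[
R_N(g)=\frac1{2\pi}\int_{|s|>\delta_1}\wh g\,\phi_N+o(N^{-(r+1)/2}).
\]
Choose $B$ with $B(q-1)>(r+1)/2$. Since $\phi_N$ is bounded, frequencies $|s|>N^B$ contribute $o(N^{-(r+1)/2})$ to this integral and to the sum over $\cM$. By Lemma~\ref{tri}(a), the remaining frequencies with $N\gamma(s)>L^2$ contribute negligibly to both.

By Lemma~\ref{tri}(c), all other frequencies lie in the disjoint intervals $[s-\frac12,s+\frac12]$ with $s\in\cM$, $|s|\le N^B+1$ and $N\gamma(s)\le L^2$. On such an interval we use Lemma~\ref{shape} and $|\wh g(s+t)-\wh g(s)|\le C|t||s|^{-q}$. Its contribution is
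\[
\frac{\phi_N(s)\wh g(s)+O\big(N^{-1/50}|s|^{-q}\rho(s)^N\big)}{\sqrt{2\pi\sigma^2N}}+\negl
\]
There are $O(N^B)$ intervals, and summing over them proves the theorem.
\end{proof}

\section{Examples}\label{examples}

\subsection{iid random variables and Markov chains}\label{chains}

Let $(x_n,S_n)$ be a Markov additive process, and let $\cL_zu(x)=\EXP_x[e^{zS_1}u(x_1)]$. Take $v=1$, and let $\ell$ be the initial law. Let $\Ban$ be a Banach space of functions in which $|u|\le|w|$ and $w\in\Ban$ imply $u\in\Ban$ and $\|u\|\le\|w\|$. Examples are the bounded measurable functions, the weighted spaces of \cite{KM}, and $L^p$ spaces. Assume (B1) and (B2), and suppose that $\Pi_\theta u=h_\theta\int u\,dm_\theta$, with $h_\theta>0$ and $m_\theta$ a positive measure.

Then $[D]$ is automatic. Conjugation by $h_\theta$ gives (D1), with $\nu=h_\theta m_\theta$. The bound $|\Phi(u,w)|\le C(1+|u|+|w|)$ gives (D2). The bound
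\[
\|\cQ_s^nu\|\le\big\|\cQ_0^n|u|\big\|\le C\|u\|_1+C\kappa^n\|u\|
\]
gives (D3) with $A=0$.

For non-lattice iid variables, $\cX$ is a single point and $\rho(s)=|\EXP e^{(\theta+is)X_1}|/\EXP e^{\theta X_1}$. The hypothesis of Theorem~\ref{thmB}(b) holds in that case. It also holds for irreducible chains on a countable state space.

\subsection{Finite state Markov chains}

Consider a chain on $d\ge2$ states with a positive transition matrix and any initial law. Let $X_n=h_{x_{n-1}x_n}$, and put
\[
\xi_{jk}=h_{1j}+h_{jk}-h_{11}-h_{1k},\qquad\fd(s)=\max_{j,k}\operatorname{dist}(s\xi_{jk},2\pi\Z),\qquad d_*=d^2-d-1 .
\]
We treat iid variables with $d\ge3$ values $h_1,\dots,h_d$ at the same time. For them we put $\xi_j=h_j-h_1$, define $\fd$ in the same way, and put $d_*=d-2$. We assume the non-lattice condition $\fd(s)>0$ for $s\ne0$.

\begin{thm}\label{finite}
Let $\theta,q,r>0$.
\begin{itemize}
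\item[(a)] The expansion \eqref{weak} holds if and only if $|s|^{q/r}\fd(s)\to\infty$ as $|s|\to\infty$.
\item[(b)] If $r\ge qd_*$, then $\cE_N\ge cN^{-(1+qd_*)/2}$ for all large $N$, so \eqref{weak} fails. If moreover $\inf_{|s|\ge1}|s|^{1/d_*}\fd(s)>0$, then $\cE_N\asymp N^{-(1+qd_*)/2}$.
\item[(c)] For Lebesgue almost every $h$, \eqref{weak} holds whenever $r<qd_*$.
\end{itemize}
\end{thm}

\begin{proof}
We show that $1-\rho(s)\asymp\fd(s)^2$. In the iid case this follows by expanding $\rho(s)^2$ as a weighted sum of cosines. For the chain, let $(\tilde p_{jk})$ be the positive stochastic matrix $\cQ_0$. Up to a diagonal conjugation and a factor of modulus one, $\cQ_s$ equals $Q=(\tilde p_{jk}e^{is\xi_{jk}})$.

The spectral radius of $(\tilde p_{jk}e^{iy_{jk}})$ is smooth near $y=0$ and has its maximum $1$ there. So $\rho(s)\ge1-C\fd(s)^2$. In the other direction, $\xi_{1k}=0$, and therefore $(Q^2)_{1k}=\sum_j\tilde p_{1j}\tilde p_{jk}e^{is\xi_{jk}}$, where the term $j=1$ is positive. So the absolute values in the first row of $Q^2$ sum to at most $1-c\fd(s)^2$. Since every $\tilde p_{j1}$ is positive, the same holds for each row of $Q^3$, with a smaller $c$. Hence $\rho(s)\le1-c\fd(s)^2$.

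This estimate gives (B3) and $\sigma^2>0$. The other hypotheses of Theorem~\ref{thmB}(b) follow from the Perron--Frobenius theorem and Section~\ref{chains}. Part (a) is now Corollary~\ref{cor}.

The entries of $\xi$ that do not vanish identically form a vector in $\R^{d_*+1}$, and $h\mapsto\xi$ is a linear map onto this space. Choose a nonzero entry $\xi_0$, and let $\varpi\in\R^{d_*}$ be the vector of ratios of the other entries to $\xi_0$. By Dirichlet's theorem, for every $t\ge1$ there is an integer $1\le n\le t^{d_*/2}$ with $\operatorname{dist}(n\varpi,\Z^{d_*})\le Ct^{-1/2}$. Let $s$ be $2\pi n/\xi_0$ times a fixed integer, so that $|s|\ge1$. Then $|s|\le Ct^{d_*/2}$ and $\fd(s)\le Ct^{-1/2}$. So $W_q(t)\ge ct^{-qd_*/2}$ for large $t$. If $\fd(s)\ge c|s|^{-1/d_*}$ for $|s|\ge1$, the reverse inequality follows by maximizing $|s|^{-q}\exp(-ct|s|^{-2/d_*})$. Theorem~\ref{thmB} gives (b).

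By the Borel--Cantelli lemma, almost every $\varpi$ satisfies $\operatorname{dist}(n\varpi,\Z^{d_*})\ge c_\ve n^{-1/d_*-\ve}$ for all $n\ge1$ and $\ve>0$. If $n$ is the integer nearest to $s\xi_0/2\pi$, then $\operatorname{dist}(n\varpi,\Z^{d_*})\le C\fd(s)$. Hence $\fd(s)\ge c_\ve|s|^{-1/d_*-\ve}$ for large $|s|$, and (c) follows from (a).
\end{proof}

The Diophantine exponents quoted for almost all parameters in \cite[Sections 4.2 and 4.4]{FH} are smaller than $1/d_*$. The argument above shows that they should be replaced by $1/d_*$.

\subsection{Smoothing by a coboundary}\label{cob}

Let $X_n'$ be iid with values $0,1,\sqrt2$. Let $V_n$ be an independent iid sequence with a $C_c^\infty$ density, and put $X_n=X_n'+V_n-V_{n-1}$. This fits Section~\ref{chains} with $x_n=V_n$. The operator $\cL_z$ has rank one, with eigenvalue $\EXP e^{zX_1'}$. So $W_q(t)\asymp t^{-q/2}$, as in the proof of Theorem~\ref{finite}.

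On the other hand,
\[
|\phi_N(s)|=\rho(s)^N\,\big|\EXP e^{(\theta+is)V_0}\,\EXP e^{-(\theta+is)V_0}\big| ,
\]
and the second factor decays faster than any power of $|s|$. Since $\gamma(s)\ge c|s|^{-2}$ for $|s|\ge\delta_1$, the integral $\int_{|s|\ge\delta_1}|\phi_N|$ is negligible. Lemmas~\ref{low} and~\ref{smooth}, with $T$ a large power of $N$, give \eqref{weak} for all $q$ and $r$. Thus $\cE_N$ can be much smaller than $\cE_N^*$.

\subsection{Subshifts of finite type and expanding maps}

Let $F$ be a mixing one-sided subshift of finite type, or a $C^2$ expanding map of the circle. Let $\Ban$ be the space of Lipschitz functions, and let $\varphi,G\in\Ban$ be real. Put $X_n=\varphi\circ F^{n-1}$ and
\[
\cL_zu(x)=\sum_{Fy=x}e^{G(y)+z\varphi(y)}u(y).
\]
We assume that $G$ has zero pressure. We take for $\ell$ the eigenmeasure of $\cL_0$, and for $v$ a Lipschitz initial density with respect to $\ell$. Conditions (B1)--(B3) and $[C]$ are standard when no nonzero real multiple of $\varphi$ is cohomologous to a constant modulo $2\pi$; see \cite[Chapters 2 and 4]{PP} and \cite[Sections 4.5 and 4.6]{FH}. We check $[D]$.

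Conjugation by the positive eigenfunction of $\cL_\theta$ gives
\[
\cQ_su(x)=\sum_{Fy=x}w(y)e^{is(\varphi(y)-a)}u(y),\qquad\sum_{Fy=x}w(y)=1,
\]
where $\log w$ is Lipschitz. This is (D1), for the chain that moves from $x$ to a preimage $y$ with probability $w(y)$. Condition (D2) is clear. Paired preimages of two nearby points approach each other exponentially fast. Comparing them gives the Lasota--Yorke inequality
\[
\|\cQ_s^nu\|\le C\kappa^n\|u\|+C(1+|s|)\|u\|_\infty .
\]
Also $\|\cQ_s^nu\|_\infty\le\|\cQ_0^n|u|\|_\infty\le\|u\|_1+C\kappa^n\|u\|$. Splitting $n$ into two halves and combining these bounds gives (D3) with $A=1$.

So Theorems~\ref{thmB}(a) and~\ref{thmC} apply to these systems, for which \cite{FH} gives only the leading term. In particular, the bound \eqref{crit} on the spectral radius alone implies \eqref{weak}.

\appendix
\section{One-sided approximation}

We first verify two bounds on $[\,\cdot\,]_q$ that were used above. For an integer $j\ge1$, $|\Delta_t^jg(x)|$ is at most $|t|^{j-1}$ times the variation of $g^{(j-1)}$ on $[x-j|t|,x+j|t|]$. If $q$ is an integer, we take $j=q=p-1$ and sum over the intervals in $\Omega$. This gives $\Omega(g,h)\le Ch^q\operatorname{Var}(g^{(q-1)})$.

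For the function $g_s$ with $|s|\ge1$, the choice $j=p$ gives $\Omega(g_s,h)\le C(h|s|)^p$. The rapid decay of $g_0$ gives $\Omega(g_s,h)\le C(1+h)$. The smaller of these two bounds is at most $C|s|^q(h^q+h^p)$, so $[g_s]_q\le C|s|^q$.

\begin{proof}[Proof of Lemma \ref{smooth}]
Let $t=\pi/|s|$. The Fourier transform of $\Delta_t^pg$ at $s$ is $(-2)^p\wh g(s)$, and $\|\Delta_t^pg\|_{L^1}\le\Omega(g,t)$. This proves the bound on $\wh g$.

For the rest we may assume that $g$ is real. Fix a Schwartz function $k\ge0$ with $\int k=1$, with $\wh k$ supported in $[-1,1]$, and with $k>0$ on $[0,1]$. A multiple of the square of the Fourier transform of an even nonnegative bump on $[-\frac12,\frac12]$ will do. Put
\[
e(x)=(-1)^p\int k(t)\,\Delta^p_{t/T}g(x)\,dt .
\]
Then
\[
g(x)-e(x)=\sum_{j=1}^p(-1)^{j+1}\binom pj\int k(t)\,g(x+jt/T)\,dt .
\]
So $g-e$ is continuous and integrable, and its Fourier transform is supported in $[-T,T]$.

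Let $e_i=\sup\{|e(x)|:i\le Tx\le i+1\}$ and $k_n=\int_{n-1\le|t|\le n}k$. Each interval in the definition of $\Omega(g,n/T)$ is a union of $n$ intervals $[i/T,(i+1)/T]$. Therefore
\[
\frac1T\sum_{i\in\Z}e_i\le\sum_{n\ge1}k_n\,\Omega(g,n/T)\le2[g]_qT^{-q}\sum_{n\ge1}n^pk_n\le C[g]_qT^{-q}.
\]
In particular $\sup|e|\le C[g]_qT^{1-q}$. If $q>1$, letting $T\to\infty$ shows that $g$ is continuous.

Now put
\[
g_\pm(x)=g(x)-e(x)\pm\Big(\min_{[0,1]}k\Big)^{-1}\sum_{i\in\Z}e_i\,k(Tx-i).
\]
These functions are continuous and integrable, and their Fourier transforms are supported in $[-T,T]$. They satisfy $g_-\le g\le g_+$ and $\|g_\pm-g\|_{L^1}\le C[g]_qT^{-q}$. Since $\mu$ is positive, $\mu(g)$ lies between the two numbers
\[
\mu(g_\pm)=\frac1{2\pi}\int_{-T}^T\wh g_\pm\,\phi .
\]
For $|s|\le\delta_1$ we use $|\wh g_\pm-\wh g|\le C[g]_qT^{-q}$. For $\delta_1\le|s|\le T$ we use $|\wh g_\pm(s)|\le|\wh g(s)|+C[g]_qT^{-q}\le C[g]_q|s|^{-q}$. Both numbers then satisfy the stated inequality, and hence so does $\mu(g)$.
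\end{proof}

\end{document}
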